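# Collisionless relaxation of uncoupled pendula: Lynden-Bell's theory to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Buyl, Mukamel and Ruffo proposed to improve Lynden-Bell's theory for uncoupled pendula by conserving $n$ moments of the energy, and solved the cases $n=2,3$ numerically in zero field. We treat every order and every field, and determine how fast the predictions approach the exact steady state. If the initial waterbag is cut by the separatrix, the excess of predicted entropy decays as $1/(n\ln^2n)$ and the magnetization error as $1/(n\ln^3n)$. Both prefactors are obtained in closed form. Otherwise, in nonzero field, the entropy excess decays as $n^{-2}$ or $n^{-3}$, while the magnetization converges exponentially, at a rate that no theory using the same moments can improve in the worst case. In zero field we prove a nonlinear Gibbs phenomenon.

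**Keywords:** Vlasov equation, Quasi Stationary States, maximum entropy, moment problem

## 1. Introduction

Stellar systems, plasmas and other systems with long-range forces settle into Quasi Stationary States (QSS) long before collisions become effective (Campa *et al.* 2009, Levin *et al.* 2014). This stage of their evolution is governed by the Vlasov equation. Lynden-Bell (1967) proposed to predict its outcome by maximizing a mixing entropy at fixed mass and energy.

The proposal has been tested extensively on the Hamiltonian Mean Field (HMF) model (Antoni & Ruffo 1995), with both successes (Antoniazzi *et al.* 2007) and failures (Pakter & Levin 2011). To locate the source of the failures, de Buyl *et al.* (2011*a*) froze the mean field, which leaves a set of uncoupled pendula. All moments of the one-particle energy are then conserved, and imposing the first $n$ defines a hierarchy of theories LB$n$. They computed LB2 and LB3 in zero field, found humps reminiscent of the Gibbs phenomenon, and left the case of nonzero field open.

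The exact steady state of the pendula is the orbit average of the initial condition (Leoncini *et al.* 2009, de Buyl *et al.* 2011*b*). It has since become an ingredient of approximate theories for interacting systems (Yamaguchi & Ogawa 2015, Teles *et al.* 2025). It also makes the pendula a system in which one can ask precisely how many conservation laws a statistical theory needs to reach a given accuracy. The same question arises for truncated generalized Gibbs ensembles in quantum chains (Fagotti & Essler 2013).

Qualitative convergence of maximum entropy approximations is classical (Mead & Papanicolaou 1984, Borwein & Lewis 1991, Frontini & Tagliani 1997). The closest quantitative result is that of Barron & Sheu (1991): on a bounded interval, the relative entropy is $O(n^{-2r})$ if the logarithm of the density has $r\ge1$ square integrable derivatives. This does not cover the pendula. Their energy range is unbounded, and their steady state is saturated on one interval, vanishes on another and is singular in between.

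In this paper we obtain the exact order of the entropy error for every rectangular waterbag, apart from two borderline cases, and its exact prefactor for generic waterbags in nonzero field. We also show that the convergence of the magnetization changes abruptly, from exponential to $1/(n\ln^3n)$, when the separatrix cuts the waterbag.

Section 2 describes the steady state, and Section 3 constructs the hierarchy by standard convex duality. The main results are stated in Section 4 and proved in Sections 5 and 6. Section 7 treats the zero field case and Section 8 concludes.

## 2. Uncoupled pendula and their steady state

The one-particle distribution function obeys
$$
\partial_tf+\{f,h\}=0,\qquad h=\frac{p^2}{2}-H\cos\theta,\qquad H\ge0 .
$$
The HMF model is recovered by replacing $H$ with the instantaneous magnetization $m=\int f\cos\theta\,d\theta\,dp$. Unless stated otherwise, $f$ initially equals $f_0=(4\Delta\theta\Delta p)^{-1}$ on the rectangle $R=\{|\theta|\le\Delta\theta,\ |p|\le\Delta p\}$, with $0<\Delta\theta\le\pi$, and vanishes elsewhere. Define
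$$
g(e)=\int\delta(e-h)\,d\theta\,dp,\qquad \tau(e)=\int\frac{f(\theta,p,0)}{f_0}\,\delta(e-h)\,d\theta\,dp,\qquad F=\frac{\tau}{g},
$$
and let $d\mu=g\,de$ on $[-H,\infty)$.

On each family of orbits the frequency is analytic and non-constant. The Riemann–Lebesgue lemma in action-angle variables therefore shows that $f$ converges weakly to $f_0F(h)$ as $t\to\infty$. The magnetization tends to
$$
m_\infty=f_0\int FM\,d\mu ,
$$
where $M(e)$ is the orbit average of $\cos\theta$.

Let $H>0$ in the rest of this section, and put $\kappa^2=(e+H)/2H$. In terms of complete elliptic integrals,
$$
\begin{aligned}
e<H:&\quad g=\frac{4\mathbf K(\kappa)}{\sqrt H}, & 1+M&=\frac{2\mathbf E(\kappa)}{\mathbf K(\kappa)},\\
e>H:&\quad g=\frac{4\mathbf K(1/\kappa)}{\kappa\sqrt H}, & 1+M&=2(1-\kappa^2)+\frac{2\kappa^2\mathbf E(1/\kappa)}{\mathbf K(1/\kappa)} .
\end{aligned}\tag{2.1}
$$
Near the separatrix energy $e=H$, with $L=\ln(32H/|e-H|)$,
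$$
g=\frac{2L}{\sqrt H}+O(|e-H|L),\qquad 1+M=\frac4L+O(|e-H|).\tag{2.2}
$$
On either side of $H$, both $\mathbf K$ and $\mathbf E$ have the form $A_1+A_2L$ with $A_1,A_2$ analytic. These expansions can thus be differentiated, each derivative costing at most a factor $|e-H|^{-1}$ in the remainder.

The sides and the corners of $R$ single out the energies
$$
e_p=\frac{\Delta p^2}{2}-H,\qquad e_\theta=-H\cos\Delta\theta,\qquad b=\frac{\Delta p^2}{2}-H\cos\Delta\theta .
$$
We use the following notation.

- If $\Delta\theta<\pi$: $\ a=\min(e_p,e_\theta)$, $\ c=\max(e_p,e_\theta)$, $\ \beta=1$, $\ \varsigma=1$.
- If $\Delta\theta=\pi$: $\ a=c=e_p$, $\ \beta=\frac12$, $\ \varsigma=-1$.

Then $F=1$ below $a$ and $F=0$ above $b$. Orbits in the *mixing zone* $(a,b)$ are partly filled, and there we set
$$
\lambda=\ln\frac{1-F}{F},\qquad w=gF(1-F),\qquad \ell(e)=\sqrt{(e-a)(b-e)} .
$$

**Lemma 1.** *Let $H\ne a,b$. On $(a,b)$, the function $w$ is continuous and positive, and $\lambda$ is smooth except at $c$ and $H$. Moreover:*

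*(i) Near $a$, $\lambda-\frac12\ln(e-a)$ is a smooth function of $\sqrt{e-a}$. Near $b$, $\lambda+\beta\ln(b-e)$ is a smooth function of $\sqrt{b-e}$.*

*(ii) If $a<c\ne H$, then $\lambda$ is smooth for $e\le c$ and a smooth function of $\sqrt{e-c}$ for $e\ge c$, near $c$. It satisfies*
$$
\lambda=\lambda(c)+\frac{\nu}{w(c)}\sqrt{(e-c)_+}+O(|e-c|),\qquad
\nu=\begin{cases}4\sqrt2/(\sqrt H\,\Delta p),&c=e_p,\\ 4\sqrt2/(H\sin\Delta\theta),&c=e_\theta .\end{cases}
$$

*(iii) If $a<H<b$, then $w(H)=\tau_s$ and*
$$
\exp(\varsigma\lambda)=\frac{2L}{\sqrt H\,\tau_s}-1+O(|e-H|^{1/2}L).
$$
*This expansion can be differentiated like (2.2). With $A_0=\operatorname{arcosh}\max(1,2\sqrt H/\Delta p)$,*
$$
\tau_s=\frac4{\sqrt H}\times\begin{cases}\operatorname{arcosh}\sec(\Delta\theta/2)-A_0,&\Delta\theta<\pi,\\ A_0,&\Delta\theta=\pi .\end{cases}\tag{2.3}
$$

*Proof.* Consider an orbit of energy $e<b$ in the quadrant $\theta,p\ge0$. Let $t_p$ be the time it spends at $p>\Delta p$ and $t_\theta$ the time it spends at $\theta>\Delta\theta$. The two arcs are disjoint, so $g-\tau=4(t_p+t_\theta)$. We have
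$$
t_p=\int_0^{\theta_p}\frac{d\theta}{p},\qquad \sin^2\frac{\theta_p}{2}=\frac{(e-e_p)_+}{2H}.
$$
If $\Delta\theta=\pi$, then $t_\theta=0$. Otherwise, for $e$ near $e_\theta$,
$$
t_\theta=\int_0^{\sqrt{2(e-e_\theta)_+}}\frac{dp}{H\sin\theta}.
$$
Thus $4t_p$ and $4t_\theta$ start as a square root times an analytic function, whose initial values are the two values of $\nu$. Since $\lambda=\ln[(g-\tau)/\tau]$, this gives (ii) and the statement at $a$.

For $e_\theta<e<b$ we have $\tau=4\int_{\theta_p}^{\Delta\theta}d\theta/p$. Near $b$ this is $(b-e)^\beta$ times a positive analytic function, which gives the statement at $b$. The same formulae show smoothness away from $c$ and $H$.

At $e=H$, the quantity that stays finite is $\tau$ if $\Delta\theta<\pi$, and $g-\tau=4t_p$ if $\Delta\theta=\pi$. It is analytic there, up to a square root term if $e_p=H$. On the separatrix $p=2\sqrt H\cos(\theta/2)$, so its value is (2.3). Now (iii) follows from (2.2). ∎

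## 3. Lynden-Bell's theory with $n$ conserved moments

Write a coarse grained distribution as $f_0G$, with $0\le G\le1$. Lynden-Bell's entropy is
$$
S(G)=\int s(G)\,d\theta\,dp,\qquad s(u)=-u\ln u-(1-u)\ln(1-u).
$$
Averaging over energy levels preserves the energy moments and increases $S$, so we may take $G$ to be a function of $e$. The theory LB$n$ maximizes $S$ under the constraints
$$
\int(G-F)\,e^k\,d\mu=0\quad(0\le k<n),\qquad \int(G-F)\,e^n\,d\mu\le0 .\tag{3.1}
$$
Relaxing the last constraint is the usual way to ensure that a maximizer exists on an unbounded domain (Junk 2000, Hauck *et al.* 2008). We check below that it changes nothing whenever the Lagrange equations with $n+1$ equalities have a solution.

Let $\sigma(X)=1/(1+\mathrm e^X)$ and $d(u,v)=u\ln\frac uv+(1-u)\ln\frac{1-u}{1-v}$. For a function $X(e)$, define its *cost*
$$
\Phi(X)=\int d(F,\sigma(X))\,d\mu=\int\big[FX+\ln(1+\mathrm e^{-X})\big]d\mu-S(F).
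$$
The integrand has $X$-derivative $F-\sigma(X)$, so it is strictly convex and 1-Lipschitz in $X$. Writing the same formula with $G$ in place of $F$ and subtracting gives
$$
S(G)-S(F)=\Phi(X)+\int(G-F)X\,d\mu-\int d(G,\sigma(X))\,d\mu .\tag{3.2}
$$

**Theorem 1.** *Let $H\ge0$. Take any normalized, compactly supported initial condition $0\le f\le f_0$, even in $p$, such that $0<F<1$ on a set of positive measure. For each $n\ge1$, LB$n$ has a unique solution $F_n=\sigma(P_n)$, where $P_n$ is a polynomial of degree at most $n$. The entropy excess satisfies*
$$
D_n:=S(F_n)-S(F)=\min_{\deg P\le n}\Phi(P)\longrightarrow0 .\tag{3.3}
$$
*The predicted magnetization $m_n=f_0\int F_nM\,d\mu$ satisfies*
$$
|m_n-m_\infty|\le f_0\int|F_n-F|\,d\mu\le\sqrt{2f_0D_n}.\tag{3.4}
$$

*Proof.* A polynomial has finite cost exactly when it tends to $+\infty$ with $e$. The cost is lower semicontinuous by Fatou's lemma. It is coercive because $\Phi(P)+S(F)\ge\int\min(F,1-F)|P|\,d\mu$. Hence it has a unique minimizer $P_n$ of degree at most $n$.

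The one-sided derivative of $\Phi$ at $P_n$ in the direction $e^n+te^k$ is nonnegative for every real $t$ and every $k<n$. This gives (3.1) for $F_n=\sigma(P_n)$. The derivative in the direction $P_n$ vanishes, so
$$
\int(F_n-F)P_n\,d\mu=0 .\tag{3.5}
$$
The coefficient of $e^n$ in $P_n$ is nonnegative. By (3.2) with $X=P_n$, every admissible $G$ therefore has $S(G)-S(F)\le\Phi(P_n)$, with equality exactly for $G=F_n$. Also, if some $\sigma(P)$ with $\deg P\le n$ matches all $n+1$ moments, then (3.2) with $G=\sigma(P)$ shows that $P$ minimizes $\Phi$, so $P=P_n$.

To prove $D_n\to0$, choose $e_1$ above the support of $F$. On $[-H,e_1+1]$, truncate $F$ to $[\eta,1-\eta]$ with $\eta$ small, apply $\sigma^{-1}$, and approximate the result in $L^1(\mu)$ by a polynomial. Its cost on this interval can be made arbitrarily small. Now add $[(e+H)/(e_1+H)]^j$ and let $j\to\infty$. The change of cost below $e_1$ tends to zero, the cost on $[e_1,e_1+1]$ decreases, and the cost beyond $e_1+1$ tends to zero by dominated convergence.

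Finally, $d(u,v)\ge u\ln(u/v)-u+v$, and $f_0F$, $f_0F_n$ are probability densities with respect to $\mu$. Pinsker's inequality gives (3.4). ∎

The link with the HMF model is the self-consistency condition $m=H$. For a rectangular waterbag, *if $m_\infty(H)-H$ changes sign at $H_*>0$, then for all large $n$ the theory LB$n$ has a self-consistent field $H_n$, and $H_n\to H_*$.*

By (3.4) and the intermediate value theorem, it suffices to show that $m_n$ is continuous in $H$. The polynomial $P_n$ minimizes
$$
\int_R\ln(1+\mathrm e^{P(h)})\,d\theta\,dp+\int_{R^c}\ln(1+\mathrm e^{-P(h)})\,d\theta\,dp .
$$
This functional is jointly lower semicontinuous in $(P,H)$, continuous in $H$ for each $P$ of finite cost, and coercive locally uniformly in $H>0$. Its unique minimizer is thus continuous in $H$. Since the mass is fixed, Scheffé's lemma shows that $m_n$ is continuous too.

## 4. Comparing with the exact steady state

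Fix a rectangular waterbag and a field $H>0$, which may be a self-consistent one. We exclude the borderline values $H=a$ and $H=b$. The separatrix lies in the mixing zone when
$$
\Delta\theta<\pi,\ \ \Delta p>2\sqrt H\cos(\Delta\theta/2),\qquad\text{or}\qquad \Delta\theta=\pi,\ \ \Delta p<2\sqrt H .
$$
Below, $\sim$ means that the ratio of the two sides tends to 1 as $n\to\infty$, and $\asymp$ means that it stays between positive constants.

**Theorem 2.** *(i) If $a<H<b$, then*
$$
D_n\sim\frac{\pi}{2}\,\frac{\tau_s\sqrt{(H-a)(b-H)}}{n\ln^2n}.
$$

*(ii) If $b<H$ and $e_p\ne e_\theta$, then*
$$
D_n\sim\frac{\nu^2(c-a)(b-c)}{16\,w(c)\,n^2}.
$$

*(iii) In the remaining cases, namely $b<H$ with $e_p=e_\theta$, or $a>H$, we have $D_n\asymp n^{-3}$.*

To judge the predicted magnetization, we also measure how well the moments determine it at all. Let $\mathcal E_n$ be the supremum of $f_0|\int(G-F)M\,d\mu|$ over all $0\le G\le1$ with the same moments of order $0,\dots,n$ as $F$.

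Each such $G$ is the steady state of a waterbag of level $f_0$, obtained by filling a fraction $G(e)$ of each orbit. Any theory whose only inputs are $H$, $f_0$ and these moments therefore has a worst-case error of at least $\mathcal E_n/2$.

**Theorem 3.** *(i) If $a<H<b$, then*
$$
m_n-m_\infty\sim-4\pi\varsigma\,\frac{f_0\tau_s\sqrt{(H-a)(b-H)}}{n\ln^3n},\qquad \liminf_{n\to\infty}\,n\ln^2n\;\mathcal E_n>0 .
$$

*(ii) If $H\notin[a,b]$, put $x_H=|2H-a-b|/(b-a)$ and $\rho=x_H+\sqrt{x_H^2-1}>1$. Then*
$$
\limsup_{n\to\infty}|m_n-m_\infty|^{1/n}\le\frac1\rho=\limsup_{n\to\infty}\mathcal E_n^{1/n}.
$$

In case (i) the error eventually has a definite sign. The hierarchy underestimates the magnetization for $\Delta\theta<\pi$ and overestimates it for $\Delta\theta=\pi$.

## 5. The entropy excess

We bound $D_n$ from above with a trial polynomial in (3.3), and from below with a trial distribution. Both bounds reduce to a Fourier problem near the strongest singularity of $\lambda$. This localization follows Bernstein's method in linear approximation theory (see Timan 1963). Here we must also handle the nonlinear cost and the saturated regions outside $[a,b]$.

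The letter $C$ denotes positive constants independent of $n$.

### (a) Local profiles

Put $x=(2e-a-b)/(b-a)$, and write $x=\cos\phi$ on the mixing zone, so that $|de/d\phi|=\ell$. Then $\Lambda(\phi)=\lambda(e)$ is even, $2\pi$-periodic and integrable. The weight $\omega=w\ell$ satisfies $F(1-F)\,d\mu=\omega\,d\phi$. By Lemma 1, it is continuous on $(0,\pi)$ and
$$
C^{-1}\sin^3\phi\le\omega\le C\sin^2\phi .\tag{5.1}
$$

At each singular angle $z\in[0,\pi]$ define
$$
U_n(y)=\varepsilon^{-1}\big[\Lambda(z+y/n)-\Lambda(z+1/n)\big],
$$
with $\varepsilon$ taken from the following table.

| energy | $\varepsilon$ | $\gamma$ | $U(y)$ |
|---|---|---|---|
| $a$ | $1$ | $0$ | $\ln\lvert y\rvert$ |
| $b$ | $1$ | $0$ | $-2\beta\ln\lvert y\rvert$ |
| $c$, if $a<c\neq H$ | $n^{-1/2}$ | $1/2$ | $\nu\sqrt{\ell(c)}\,\sqrt{(-y)_+}/w(c)$ |
| $H$, if $a<H<b$ | $1/\ln n$ | $1/2$ | $-\varsigma\ln\lvert y\rvert$ |

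Lemma 1 gives $U_n(y)\to U(y)$ for $y\ne0$. For a small fixed $r_0$ it also gives
$$
|U_n^{(j)}(y)|\le C|y|^{-j}(1+|y|)^\gamma,\qquad j=1,2,\quad 0<|y|\le2r_0n .\tag{5.2}
$$
For the last row, put $r=|\phi-z|$ and combine $|\Lambda^{(j)}|\le Cr^{-j}/\ln(1/r)$ with
$$
\big[\ln n/\ln(1/r)\big]^k\le C(1+nr)^{1/2},\qquad k=1,2 .\tag{5.3}
$$
Inequality (5.3) is immediate on each of the ranges $r\le n^{-1/2}$ and $n^{-1/2}\le r\le2r_0$.

Integrating (5.2) from $y=\pm1$ yields $|U_n|\le C(1+|\ln|y||+|y|^\gamma)$ on the same range of $y$. Since $\Lambda$ is periodic and integrable, the region $|y|>2r_0n$ contributes less than any power of $1/n$ when $U_n$ is integrated against a Schwartz function. Such integrals therefore converge to those of $U$.

We shall need the quantity
$$
I(U)=\frac1{2\pi}\int_{|\xi|>1}|\hat U(\xi)|^2d\xi .
$$
Away from $\xi=0$, the Fourier transforms of $\ln|y|$ and $\sqrt{(-y)_+}$ have moduli $\pi/|\xi|$ and $\frac{\sqrt\pi}{2}|\xi|^{-3/2}$. Hence
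$$
I(\ln|y|)=\pi,\qquad I\big(\sqrt{(-y)_+}\big)=\tfrac18 .\tag{5.4}
$$

### (b) A trial polynomial

Fix a small $\delta>0$, on which constants may depend, and let $N=(1-\delta)n$. Choose an even Schwartz function $\psi$ with $0\le\hat\psi\le1$, such that $\hat\psi=1$ for $|\xi|\le1-2\delta$ and $\hat\psi=0$ for $|\xi|\ge1-\delta$. If $\lambda_k$ are the cosine coefficients of $\Lambda$ and $T_k$ the Chebyshev polynomials, then
$$
Q=\int\psi(y)\,\Lambda(\phi-y/n)\,dy=\sum_{0\le k\le N}\hat\psi(k/n)\,\lambda_kT_k(x)
$$
is a polynomial in $e$.

At distance at least $r_0$ from the singular angles, $Q-\Lambda=O(n^{-2})$ by Taylor's formula. At $\phi=z+y/n$ with $|y|\le r_0n$, we have $Q-\Lambda=\varepsilon(\psi*U_n-U_n)$, and
$$
|Q-\Lambda|\le C\varepsilon\,\Gamma(y),\qquad \Gamma(y)=\begin{cases}1+|\ln|y||,&|y|\le1,\\ |y|^{\gamma-2},&|y|\ge1 .\end{cases}\tag{5.5}
$$
For $|y|\le1$ this holds because $\psi*U_n$ is bounded there. For $|y|\ge1$, split $\int\psi(y')[U_n(y-y')-U_n(y)]\,dy'$ at $|y'|=|y|/2$. In the inner part the linear Taylor term cancels by parity, and (5.2) bounds the remainder by $C|y|^{\gamma-2}$. The outer part decays faster than any power of $|y|$.

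By (5.5), $\int_0^\pi|Q-\Lambda|\,d\phi\le C/n$. Since $Q$ has degree less than $n$, it follows that $|\lambda_n|\le C/n$ for every $n\ge1$. For $x=\cosh\zeta\ge1$, convexity of $\cosh$ then gives
$$
|Q-Q(b)|\le\sum_{1\le k\le N}\frac Ck(\cosh k\zeta-1)\le\sum_{1\le k\le N}\frac CN(\cosh N\zeta-1)\le C\cosh N\zeta .\tag{5.6}
$$
The same bound holds for $|Q-Q(a)|$ when $x=-\cosh\zeta$.

To have a small cost, the trial polynomial must be large and positive above $b$, and large and negative below $a$. We enforce this with
$$
J_j(x)=\frac{\sin j\phi}{j\sin\phi},
$$
a polynomial of degree $j-1$ that is bounded by $\min(1,1/(j\sin\phi))$ on $[-1,1]$. For $|x|=\cosh\zeta$,
$$
|J_j|=\frac1j\sum_{l=0}^{j-1}\cosh\big((j-1-2l)\zeta\big).
$$
Take $j=\lfloor n/2\rfloor$. For large $n$, a fraction at least $\delta/2$ of these terms has $|j-1-2l|\ge N/2$. Hence
$$
J_j^2\ge\tfrac18\delta^2\cosh N\zeta .\tag{5.7}
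$$

Our trial polynomial is $P=Q+A\,xJ_j^2$, of degree at most $n-1$. By (5.6) and (5.7), the constant $A$ can be chosen independent of $n$ so that
$$
P\ge Q(b)+\cosh N\zeta\quad(e\ge b),\qquad P\le Q(a)-\cosh N\zeta\quad(e\le a).\tag{5.8}
$$
On the mixing zone, $u=P-\lambda$ still satisfies the bound (5.5), and is still $O(n^{-2})$ away from the singular angles.

### (c) Upper bound

The logarithmic derivative of $\sigma(1-\sigma)$ is at most 1 in modulus, so
$$
d(F,\sigma(\lambda+u))\le\tfrac12F(1-F)\,u^2\mathrm e^{|u|}.\tag{5.9}
$$
We estimate the cost of $P$ region by region.

*Outside $[a,b]$.* We have $Q(b)=2\beta\ln n+O(1)$, $Q(a)=-\ln n+O(1)$ and $\cosh N\zeta\ge N^2(|x|-1)$. By (5.8), the integrand is at most $Cn^{-1}\exp[-N^2(|x|-1)]$. The function $g$ is locally integrable, and bounded near $a$, near $b$ and at infinity. The cost is $O(n^{-3})$.

*Near $a$ or $b$, with $|y|\le1$.* Here $P=\Lambda(z+1/n)+O(1)$. Near $b$ this gives $\sigma(P)\asymp n^{-2\beta}$, while $F\le Cn^{-2\beta}$. Near $a$ it gives $1-\sigma(P)\asymp n^{-1}$, while $1-F\le Cn^{-1}$. Since $d(F,v)\le(F-v)^2/[v(1-v)]$, the integrand is $O(1/n)$. The region has measure $O(n^{-2})$, so the cost is $O(n^{-3})$.

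*Near $a$ or $b$, with $1\le|y|\le r_0n$.* Here $|u|\le Cy^{-2}$ and $\omega\le Cy^2/n^2$. By (5.9), the cost is $O(n^{-3})$.

*Away from the singular angles.* The cost is $O(n^{-4})$.

*Near an interior singular angle $z$.* Here $\varepsilon\to0$ and $u/\varepsilon\to\psi*U-U$ pointwise. For large $n$, (5.5) gives $\mathrm e^{|u|}\le C\max(1,|y|^{-1/2})$. By (5.9), dominated convergence and Plancherel's theorem, the cost is at most
$$
\frac{\varepsilon^2\omega(z)}{2n}\left[\frac1{2\pi}\int(1-\hat\psi)^2|\hat U|^2d\xi+o(1)\right].\tag{5.10}
$$

In case (iii) of Theorem 2 there is no interior singularity, so $D_n=O(n^{-3})$. In case (ii) the only one is $c$. In case (i) the singularity at $H$ dominates the $O(n^{-2})$ contribution of $c$. Letting $n\to\infty$ and then $\delta\to0$, we obtain for the dominant singular angle
$$
\limsup_{n\to\infty}\,nD_n/\varepsilon^2\le\tfrac12\omega(z)I(U).\tag{5.11}
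$$

### (d) Lower bound

Let $V(\phi)$ be even and $2\pi$-periodic, with no Fourier modes of order at most $n$, and suppose $|V|\le\eta\,\omega$ on $(0,\pi)$ for some $\eta<1$. Define
$$
G=F+\frac{V}{g\ell}\ \text{ on }(a,b),\qquad G=F\ \text{ elsewhere}.\tag{5.12}
$$
Then $|G-F|\le\eta F(1-F)$, so $0\le G\le1$, and $G$ has the same moments of order $0,\dots,n$ as $F$. Since $s'(F)=\lambda$ and $s''(v)=-1/[v(1-v)]$, Taylor's formula gives
$$
D_n\ge S(G)-S(F)\ge\int_0^\pi\Lambda V\,d\phi-\frac1{2(1-\eta)}\int_0^\pi\frac{V^2}{\omega}\,d\phi .\tag{5.13}
$$

Take a real Schwartz function $B$ whose Fourier transform has compact support in $\{|\xi|>1\}$, and put
$$
Y_z(\phi)=\sin^4\phi\,\sum_{l\in\mathbb Z}B\big(n(\phi-z+2\pi l)\big).
$$
The factor $\sin^4\phi$ shifts frequencies by at most 4. For large $n$, therefore, $Y_z$ has no modes of order at most $n$.

In cases (i) and (ii), let $z$ be the dominant singular angle and choose
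$$
V=\frac{\varepsilon\,\omega(z)}{\sin^4z}\big[Y_z(\phi)+Y_z(-\phi)\big].
$$
By (5.1) we can take $\eta=O(\varepsilon)$. As $V$ has zero mean, we may subtract $\Lambda(z+1/n)$ from $\Lambda$ in (5.13). Changing variable to $y$ gives
$$
\liminf_{n\to\infty}\,nD_n/\varepsilon^2\ge\omega(z)\int\big(UB-\tfrac12B^2\big)dy .
$$
By Plancherel's theorem, the supremum of the integral over $B$ is $\frac12I(U)$, which matches (5.11). Thus
$$
D_n\sim\frac{\varepsilon^2}{2n}\,\omega(z)I(U).
$$
The table and (5.4) now give parts (i) and (ii).

In case (iii), take $B$ even and $V=t\,n^2Y_\pi$, with $t>0$ small and fixed. The Fourier transform of $y^4\ln|y|$ is a nonzero multiple of $|\xi|^{-5}$ away from the origin. We can therefore arrange that $\int y^4B\ln|y|\,dy=2$, and then $\int_0^\pi\Lambda V\,d\phi\sim tn^{-3}$.

Near $\pi$ we have $\omega\asymp(\pi-\phi)^2$. Together with (5.1) and the decay of $B$, this gives $|V|\le Ct\,\omega$. Hence $\int V^2/\omega\le Ct\int|V|\le Ct^2n^{-3}$. For $t$ small enough, (5.13) yields $D_n\ge C^{-1}n^{-3}$. This proves Theorem 2. ∎

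## 6. The magnetization

### (a) Separatrix inside the mixing zone

We add a source term conjugate to the magnetization and repeat the upper bound. As a function of $\phi\in[0,\pi]$, $M$ is singular only at the separatrix angle $z$. By (2.2) and (5.3), it has the properties listed in Section 5(a), with $\varepsilon=1/\ln^2n$, $\gamma=\frac12$ and profile $4\ln|y|$.

Let $Q_M$ be the polynomial built from $M$ as $Q$ was built from $\lambda$. For a fixed real $t$, put
$$
X=P+t\ln n\,(Q_M-M)+A'\ln n\;xJ_j^2 .
$$
This is a polynomial of degree at most $n-1$ minus $(t\ln n)M$. Equations (3.1) and (3.2) with $G=F_n$ therefore give
$$
D_n+\frac{t\ln n}{f_0}(m_n-m_\infty)\le\Phi(X).\tag{6.1}
$$

The polynomial $Q_M$ is uniformly bounded on $[a,b]$, so Chebyshev's growth inequality gives $|Q_M-M|\le C\cosh N\zeta$ outside this interval. By (5.7), a large constant $A'$ ensures that $X\ge P$ above $b$ and $X\le P$ below $a$. The cost outside $[a,b]$ thus remains $O(n^{-3})$.

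Inside $[a,b]$ we use the Lipschitz property of the cost. The last term of $X$ has $L^1(\mu)$ norm $O(n^{-2}\ln^2n)$ there. The middle term is $O(n^{-2}\ln n)$ away from $z$. Both contributions are $o(D_n)$.

Near $z$, what remains of $X-\lambda$ obeys (5.5) with $\varepsilon=1/\ln n$. The estimate (5.10) applies with $U$ replaced by $(4t-\varsigma)\ln|y|$. Put
$$
\Xi_n=\frac{(m_n-m_\infty)\ln n}{f_0D_n}.
$$
Divide (6.1) by $D_n$, use Theorem 2(i), and let $n\to\infty$ and then $\delta\to0$. We obtain
$$
\limsup_{n\to\infty}\,t\,\Xi_n\le(4t-\varsigma)^2-1=-8\varsigma t+16t^2 .
$$
Letting $t\to0$ from either side gives $\Xi_n\to-8\varsigma$. This is the first statement of Theorem 3(i).

For the second, use (5.12) with $V=t[Y_z(\phi)+Y_z(-\phi)]$, where $t>0$ is small and fixed. Then
$$
n\ln^2n\int(G-F)M\,d\mu\longrightarrow4t\sin^4z\int B\ln|y|\,dy ,
$$
and the limit is nonzero for a suitable $B$.

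### (b) Separatrix outside the mixing zone

The integrals $\mathbf K$ and $\mathbf E$ are analytic functions of the squared modulus off $[1,\infty)$. There $\mathbf K$ has no zeros, because its integrand has positive real part. By (2.1), $M$ extends analytically from $[a,b]$ to the interior of the ellipse with foci $a,b$ that passes through $H$.

Fix $1<\rho_1<\rho_2<\rho$. By Bernstein's theorem on analytic functions, the Chebyshev coefficients of $M$ are $O(\rho_2^{-k})$. Let $j$ be the largest odd integer below $n$, and let $q$ be the Chebyshev partial sum of $M$ of degree $j$.

Put $Z=1$ on $[a,b]$ and $Z=|x|+\sqrt{x^2-1}$ elsewhere, so that $|T_k|\le Z^k$. For every $e\ge-H$,
$$
|M-q|\le C(Z/\rho_1)^j\le2C\rho_1^{-j}\max(1,|T_j|).\tag{6.2}
$$
For $Z\le\rho_1$ this follows by summing the tail of the series. For $Z>\rho_1$ it follows by summing the terms of $q$ and using $|M|\le1$.

Let $0\le G\le1$ have the same moments as $F$ up to order $n-1$. We use the sign constraint on $G-F$, as in the Markov moment problem (see Lewis 1996). Above $b$ we have $G-F\ge0$, and below $a$ we have $G-F\le0$. Since $j$ is odd, $(G-F)T_j\ge0$ on both regions. As $\int(G-F)T_j\,d\mu=0$,
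$$
\int_{e\notin[a,b]}|G-F|\,|T_j|\,d\mu=-\int_a^b(G-F)T_j\,d\mu\le\mu([a,b]).
$$
Together with (6.2), this gives
$$
\left|\int(G-F)M\,d\mu\right|=\left|\int(G-F)(M-q)\,d\mu\right|\le C\rho_1^{-n}.
$$
Letting $\rho_1\to\rho$ proves the upper bounds for both $|m_n-m_\infty|$ and $\mathcal E_n$. The argument uses only that $F=1$ below $a$ and $F=0$ above $b$, so it applies to initial conditions of any shape.

For the lower bound, use (5.12) with $V=t\sin^4\phi\,\cos((n+5)\phi)$ and $t>0$ small and fixed. Then $\mathcal E_n$ is at least a constant times the modulus of the $(n+5)$th Chebyshev coefficient of $(1-x^2)^2M$.

By (2.2), the derivative of this function is unbounded as $e\to H$, so it is analytic in no larger ellipse. Hence the upper limit of the $n$th roots of its coefficients is exactly $1/\rho$. This proves Theorem 3. ∎

## 7. The Gibbs phenomenon in the zero field case

Let $H=0$ and $\alpha=\Delta\theta/\pi<1$. The steady state is a step: $F=\alpha$ for $|p|<\Delta p$ and $F=0$ beyond. The predicted momentum distribution is proportional to $F_n(p^2/2)$. De Buyl *et al.* (2011*a*) observed two humps for $n=2$ and three for $n=3$.

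**Theorem 4.** *(i) For every $n$, all the constraints (3.1) hold with equality. The function $F_n(p^2/2)$ has exactly $n$ local maxima, all higher than $\alpha$ and located in $|p|<\Delta p$.*

*(ii) $D_n\asymp n^{-2}$.*

*(iii) The overshoot persists: $\inf_n(\max F_n-\alpha)>0$.*

*(iv) At the jump, $F_n(\Delta p^2/2)=\sigma\big(s(\alpha)/\alpha+f_0D_n\big)$ exactly.*

For $\alpha=\frac12$, for example, the value at the jump tends to $\frac15$. A Fourier series would give the midpoint $\frac14$.

*Proof.* Put $x=p/\Delta p$ and $\lambda=\ln[(1-\alpha)/\alpha]$. The measure $\mu$ becomes $2\pi\Delta p\,dx$ on the real line.

(i) The difference $F_n-F$ is positive for $e>\Delta p^2/2$. It can change sign only at $e=\Delta p^2/2$ and at roots of $P_n-\lambda$ below this energy. Let $q$ be the monic polynomial in $e$ with a simple root at each sign change. Then $\int(F_n-F)q\,d\mu>0$, so (3.1) forces $\deg q\ge n+1$.

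Thus $P_n-\lambda$ has degree $n$ and $n$ simple roots in $(0,\Delta p^2/2)$. Equation (3.5) then gives equality in the last constraint. As a polynomial in $x$, $P_n-\lambda$ has $2n$ simple roots in $(-1,1)$. By Rolle's theorem it has exactly $n$ local minima, all negative.

(ii) Use the trial polynomial $\lambda+J_{n+1}(x)^2$, which has degree $n$ in $e$. Its cost on $[-1,1]$ is at most $C\int_{-1}^1J_{n+1}^4dx=O(n^{-2})$. Outside, convexity gives $|J_{n+1}|\ge1+n^2(|x|-1)/3$, so the cost is again $O(n^{-2})$.

For the lower bound, let $A_n=\max_{|x|\le1}|P_n-\lambda|$. By Markov's inequality, $|dP_n/dx|\le4n^2A_n$ on $[-1,1]$. Hence $|P_n-\lambda|\ge A_n/2$ on a subinterval of length $1/(8n^2)$. Since $d(\alpha,\sigma(\lambda+u))\to\infty$ with $|u|$, the bound $D_n=O(n^{-2})$ forces $A_n\le C$.

Chebyshev's growth inequality now gives $|P_n-\lambda|\le A_nT_{2n}(1+n^{-2})\le C$ for $1\le x\le1+n^{-2}$. Consequently
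$$
F_n\ge C^{-1}\qquad\text{for }1\le x\le1+n^{-2}.\tag{7.1}
$$
As $F=0$ there, $D_n\ge C^{-1}n^{-2}$.

(iii) By (i), it suffices to consider $n\ge3$. The even polynomial $q=(1-x^2)J_{\lfloor n/3\rfloor}^6$ has degree less than $2n$, so it is orthogonal to $F_n-F$. It is nonnegative on $[-1,1]$ and negative outside. Using (7.1),
$$
C^{-1}n^{-4}\le\int_{|x|>1}F_n|q|\,dx=\int_{-1}^1(F_n-\alpha)\,q\,dx\le(\max F_n-\alpha)\int_{-1}^1q\,dx .
$$
The last integral is at most $C\int_0^\pi\sin^3\phi\,\min(1,(n\sin\phi)^{-6})\,d\phi\le Cn^{-4}$, which proves the claim.

(iv) Regard $P_n$ as a function of $x$. Then $xP_n'$ is an even polynomial of degree $2n$. Integrating by parts and using the moment equalities,
$$
\int\ln(1+\mathrm e^{-P_n})\,dx=\int xP_n'F_n\,dx=\alpha\int_{-1}^1xP_n'\,dx=2\alpha P_n(1)-\alpha\int_{-1}^1P_n\,dx .
$$
It follows that $S(F_n)=S(F)+\Phi(P_n)=4\pi\Delta p\,\alpha P_n(1)=P_n(1)/f_0$. Since $f_0S(F)=s(\alpha)/\alpha$, we get $P_n(1)=s(\alpha)/\alpha+f_0D_n$. ∎

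## 8. Conclusions

Adding energy moments to Lynden-Bell's theory gives a convergent description of uncoupled pendula in any field. Its efficiency depends on whether the separatrix lies among the partly filled orbits. If it does not, the number of moments needed for the magnetization grows only logarithmically with the required precision. If it does, the error is of order $1/(n\ln^3n)$, and no other use of the same moments can guarantee a faster decay.

The entropy and the magnetization can behave very differently. For a generic trapped waterbag the first converges as $n^{-2}$ and the second exponentially. An accurate magnetization is therefore weak evidence that the distribution function is accurate.

These results have three limits. The rates are asymptotic, and those containing logarithms should not be read as estimates at small $n$. For $H=a$ or $H=b$ with $H>0$ we have proved convergence but no rate. Finally, the self-consistent states of Section 3 are stationary for the HMF model, but we make no claim that its interacting dynamics selects them.
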